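\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Rigidity without classification]
{A classification-free proof of dynamical rigidity for Fano manifolds with big tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao and Zhong proved that a surjective morphism \(X\to Y\) of Fano manifolds of Picard number 1 is an isomorphism, provided that \(T_X\) is big, neither VMRT is dual defective, and \(Y\) is not a projective space.
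Their proof rests on the H\"oring--Liu characterisation of the quintic del Pezzo threefold.
We give a short proof from the basic properties of minimal rational curves, in which this classification is replaced by counting the zeros of a vector field on a curve.
\end{abstract}

\subjclass[2010]{14J40, 14J45.}
\keywords{finite morphism, big tangent bundle, Fano manifold, VMRT}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over \(\mathbb{C}\).
Finite morphisms between Fano manifolds of Picard number 1 are expected to be scarce. For self-maps, the expectation takes the following well-known form.

\begin{conjecture}\label{conj}
Among Fano manifolds of Picard number 1, only the projective spaces have surjective endomorphisms of degree greater than one.
\end{conjecture}

The known cases include:
\begin{enumerate}
\item homogeneous and almost homogeneous manifolds (\cite{PS89}, \cite{HN11});
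\item hypersurfaces (\cite{PS89}, \cite{Bea01}); and
\item threefolds, and manifolds carrying a rational curve with trivial normal bundle (\cite{ARV99}, \cite{HM03}).
\end{enumerate}

Shao and Zhong added a case defined by positivity.
The bundle \(T_X\) is \textit{big} when \(\cO(1)\) is big on the Grothendieck projectivization \(\PP(T_X)\).
A subvariety of a projective space is \textit{not dual defective} when the closure of the set of its tangent hyperplanes is a hypersurface in the dual space.
We abbreviate ``variety of minimal rational tangents'' to VMRT.
Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{SZ23}}]\label{thm-main}
Let \(X\) and \(Y\) be Fano manifolds of Picard number 1, each with a dominating family of minimal rational curves whose VMRT at a general point is not dual defective.
If \(T_X\) is big and \(Y\) is not a projective space, then every surjective morphism \(f\colon X\to Y\) is an isomorphism.
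In particular, Conjecture \ref{conj} holds for such \(X\).
\end{theorem}

The only earlier proof that we know of is the one in \cite{SZ23}.
It uses the class of the total dual VMRT \cite[Theorem 3.4]{FL22} and its null foliation \cite[Proposition 2.4]{Hwa15} to show that \(f\) preserves minimal rational curves.
This suffices when the VMRTs have positive dimension.
When they are finite, it identifies both \(X\) and \(Y\) with the quintic del Pezzo threefold by the main theorem of \cite{HL23}, whose proof takes up a long paper, and then applies the theorem on endomorphisms of \cite{HM03}.

None of these results is assumed here.
In the finite case, bigness produces a twisted vector field with at most one zero on a curve \(C\subseteq X\) lying over a minimal rational curve \(\ell\subseteq Y\).
The next proposition supplies a point of \(\ell\) such that this vector field vanishes on the whole fibre over it.
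Hence \(C\to\ell\) has degree one, and so has \(f\).

\begin{proposition}\label{prop-branch}
Let \(Y\) be a Fano manifold of Picard number 1 and dimension at least 2.
Let \(\cK\) be any sufficiently small dense open subset of a dominating family of minimal rational curves with finite VMRT.
Then \(\cK\) has a member \(\ell\) with the following property: a general section of the conormal bundle of \(\ell\) annihilates, at some point of \(\ell\), the tangent line of another local branch of a member of \(\cK\) through that point.
\end{proposition}

Let us say where the ingredients come from.

\begin{remark}
\begin{enumerate}
\item For VMRTs of positive dimension we keep the strategy of Shao and Zhong. We shorten its steps and include a proof of the fact from \cite{Hwa15} on which it relies.
\item That bigness yields a divisor containing the total dual VMRT is an idea of \cite{HLS22} and \cite{FL22}, and our upper bound for the number of zeros is a form of the degree bound in \cite[Theorem 3.4]{FL22}.
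The new point is the lower bound coming from the covering.
\item Proposition \ref{prop-branch} is a variant of Hwang's theorem that \'etale webs of smooth rational curves on such a manifold are pairwise non-integrable \cite[Section 6]{Hwa17} (cf.~\cite[Section 3]{HL23}), and its proof starts as his does.
Our curves may be singular, and we finish with a Wronskian argument instead.
\end{enumerate}
\end{remark}

\section{Minimal rational curves and Proof of Proposition \ref{prop-branch}}\label{s:curves}
In this section we state the standard facts that we use, prove three short lemmas, and then prove Proposition \ref{prop-branch}.

\begin{notation}\label{not-family}
Let \(Y\) be a Fano manifold of Picard number 1 and dimension \(n\geq2\).
It is simply connected, and every non-zero effective divisor on it is ample.
Let \(\cK\) be a dominating family of minimal rational curves, with universal family \(\rho\colon\cU\to\cK\) and evaluation map \(\mu\colon\cU\to Y\).
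We replace \(\cK\) by a dense open subset so that the following hold. They remain true after further shrinking.
\begin{enumerate}
\item The irreducible variety \(\cK\) and the morphisms \(\rho\) and \(\mu\) are smooth, and \(\rho\) is proper with fibres \(\ell_t\cong\PP^1\).
Each map \(\ell_t\to Y\) is an immersion, birational onto its image, and the image determines \(t\).
Its normal bundle is
\[
N_t\cong\cO(1)^{\oplus p}\oplus\cO^{\oplus(n-1-p)},
\]
where \(p\) is the dimension of the VMRT (see \cite[II.2, II.3 and IV.2.9]{Kol96} and \cite[Section 1]{Hwa01}).
\item A section \(\omega\in H^0(N_t^*)=H^0(\ell_t,\mu^*\Omega_Y)\) lifts \(\ell_t\) to the cotangent bundle \(T^*Y\).
The pairs \((t,\omega)\) form a vector bundle \(M\) over \(\cK\).
Let \(D_Y\) be the closure of the image of
\[
e\colon\cU\times_{\cK}M\to T^*Y,\qquad (u,\omega)\mapsto\omega(u).
\]
This irreducible variety is the cone over the \textit{total dual VMRT}.
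\item The affine tangent space of the VMRT at the direction of a general member is the fibre of \(\cO(2)\oplus\cO(1)^{\oplus p}\subseteq\mu^*T_Y|_{\ell_t}\) (see \cite[Proposition 1.4]{Hwa01}).
Its annihilator consists of the values of the sections \(\omega\).
Thus the VMRT is not dual defective exactly when \(D_Y\) is a hypersurface.
\end{enumerate}
\end{notation}

The first lemma is essentially due to Hwang and Mok (cf.~\cite[Lemma 4.2]{HM01} and \cite[Proposition 6]{HM03}).

\begin{lemma}\label{l:cover}
Let \(Z\to Y\) be a finite surjective morphism of degree at least 2 from a normal variety.
For general \(t\), the scheme \(Z\times_Y\ell_t\) is a smooth curve, and it has a component \(C\) such that \(\varphi\colon C\to\ell_t\) has degree at least 2.
If \(Z\) is smooth, then \(C\to Z\) is an immersion, birational onto its image, with normal bundle \(\varphi^*N_t\).
\end{lemma}
\begin{proof}
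As \(\mu\) is smooth, \(Z\times_Y\cU\) is normal. Its general fibre over \(\cK\) is therefore a smooth curve.
By simple connectedness and purity of the branch locus, \(Z\to Y\) is branched along a non-zero divisor, and this divisor meets \(\mu(\ell_t)\).
So \(Z\times_Y\ell_t\to\ell_t\) has a non-reduced fibre, and some component has degree at least 2.

The map \(C\to Z\) is unramified and generically injective because \(\ell_t\to Y\) is.
If \(Z\) is smooth, the kernel of \(T_Z|_C\to\varphi^*N_t\) at each point is the tangent line of the fibre product.
Comparing ranks, we see that this map is surjective with kernel \(T_C\).
\end{proof}

On the smooth locus of a hypersurface in \(T^*Y\), the symplectic form \(\sigma\) has a kernel of rank one.
We call its integral curves \textit{null leaves}.

\begin{lemma}[{cf.~\cite[Proposition 2.4]{Hwa15}}]\label{l:leaf}
Suppose that \(D_Y\) is a hypersurface. For general \((u,\omega)\), the germ at \(u\) of \(\omega\colon\ell_{\rho(u)}\to D_Y\) is a null leaf.
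\end{lemma}
\begin{proof}
A fibre \(\ell\) of \(\cU\times_{\cK}M\to M\) has trivial conormal bundle.
Contraction with \(e^*\sigma\) maps \(T_\ell\cong\cO(2)\) to this bundle, so it is zero.
The lemma follows, because \(e\) is a submersion onto \(D_Y\) near a general point.
\end{proof}

The last lemma is the classical finiteness of the Wronski map (cf.~\cite{EH83} for rational curves).

\begin{lemma}\label{l:wronski}
Up to \(\Aut(\PP^1)\), a smooth connected algebraic curve \(\Gamma\) has at most countably many \'etale morphisms \(\psi\colon\Gamma\to\PP^1\).
\end{lemma}
\begin{proof}
Extend \(\psi\) to the smooth compactification \(\overline\Gamma\).
Its ramification divisor \(Q\) is supported on \(\overline\Gamma\setminus\Gamma\), and \(A=\psi^*\cO(1)\) satisfies \(K_{\overline\Gamma}+2A\sim Q\).
So there are countably many possible pairs \((Q,A)\). Fix one.
The Wronskian \(s\wedge s'\mapsto s\,ds'-s'ds\) is linear on \(\bigwedge^2H^0(A)\), and it is non-zero when \(s,s'\) are independent.
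It thus defines a morphism
\[
\mathrm{Gr}(2,H^0(A))\to|K_{\overline\Gamma}+2A|,
\]
which is finite since it pulls \(\cO(1)\) back to the Pl\"ucker bundle.
The pencil defining \(\psi\) lies in the fibre over \(Q\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-branch}]
Take any \(\cK\) as in Notation \ref{not-family}, with \(p=0\).
Then \(\mu\) is \'etale and \(H^0(N_t^*)=T_t^*\cK\).
Pairs of distinct branches through a point are parametrized by the open and closed subset
\[
W\coloneqq\{(u,u')\in\cU\times_Y\cU\mid u\neq u'\}.
\]
Both projections \(W\to\cU\) are \'etale.
Composing them with \(\rho\), we get submersions \(\pi,\pi'\colon W\to\cK\) with one-dimensional fibres.
For \(w\in W\), put
\[
\Lambda_w\coloneqq d\pi(\ker d\pi'_w)\subseteq T_{\pi(w)}\cK.
\]
This is the tangent line of the second branch, taken modulo that of the first.
We have to find \(t\) such that a general \(\omega\in T_t^*\cK\) annihilates \(\Lambda_w\) for some \(w\in\pi^{-1}(t)\).

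Suppose that there is no such \(t\).
Since a general hyperplane meets any given quasi-projective curve in a projective space, we obtain:
\begin{itemize}
\item[(a)] \(\Lambda_w\neq0\) for all \(w\), that is, \((\pi,\pi')\colon W\to\cK\times\cK\) is an immersion;
\item[(b)] the line \(\Lambda_w\) is locally constant along each fibre of \(\pi\).
\end{itemize}

First, we show that a general fibre \(\pi^{-1}(t)\) has a component of degree at least 2 over \(\ell_t\).
If \(\mu\) were birational, it would be an open embedding.
The closure in \(Y\) of the preimage of a prime divisor of \(\cK\) would then miss a general \(\ell_t\), although it is ample.
So the normalization \(Z\) of \(Y\) in \(\mathbb{C}(\cU)\) has degree at least 2.
By Zariski's main theorem \(\cU\) is open in \(Z\), and so \(\ell_t\times_Y\cU=\ell_t\sqcup\pi^{-1}(t)\) is dense in \(\ell_t\times_YZ\) for general \(t\).
Lemma \ref{l:cover} now gives the component. Fix a point \(w\) on it.

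Second, we move this component.
By (b), the lines \(\Lambda\) near \(w\) descend to a line field near \(\pi(w)\).
Let \(\Delta\) be a small integral disc through \(\pi(w)\).
The germ at \(w\) of the surface \(\pi^{-1}(\Delta)\) is tangent to \(\ker d\pi'\), so \(\pi'\) has rank one on it.
By (a), after shrinking, \((\pi,\pi')\) identifies it with a product \(\Delta\times\Delta'\) of discs in \(\cK\).
For \(t\in\Delta\), let \(\Gamma_t\) be the component of \(\pi^{-1}(t)\) containing \(\{t\}\times\Delta'\).
If \(\Delta\) is small, all the \'etale maps \(\Gamma_t\to\ell_t\) have degree at least 2.
Indeed, a path through \(w\) in its fibre, joining two distinct points with the same first coordinate, can be pushed to such a path in every nearby fibre.

The map \(\pi'\colon\Gamma_t\to\cK\) is proper, because \(\ell_t\) is complete and \(\rho\) is proper. It is an immersion by (a).
Its image is an irreducible closed curve containing \(\Delta'\), hence is independent of \(t\).
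So every \(\Gamma_t\) is a finite \'etale cover of one smooth curve \(B\), the normalization of this image.

Finally, we count.
As \(\pi_1(B)\) is finitely generated, \(B\) has countably many finite \'etale covers.
By Lemma \ref{l:wronski}, infinitely many of the diagrams \(B\leftarrow\Gamma_t\to\ell_t\), \(t\in\Delta\), are isomorphic over \(B\) to a single diagram \(B\leftarrow\Gamma\to\PP^1\).
Choose two distinct points in a fibre of \(\Gamma\to\PP^1\), and let \(t_1,t_2\in\cK\) be their images.
For each of these \(t\), the two points become \((u,u_1),(u,u_2)\in\Gamma_t\), with \(u_1\neq u_2\) and \(\rho(u_i)=t_i\).
Thus \((u_1,u_2)\in W\) lies in the fibre of \((\pi,\pi')\) over \((t_1,t_2)\), which is finite by (a).
Since \(\mu(u)=\mu(u_1)\), infinitely many members \(\ell_t\) meet a fixed finite subset of \(Y\).
This is impossible, as \(\mu\) has finite fibres.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{s:main}
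Bigness enters only through the following lemma.
We regard a section \(P\) of \(\Sym^aT_X\otimes L^{-1}\) as an \(L^{-1}\)-valued function on \(T^*X\). Its restriction \(P_x\) to \(T_x^*X\) is a homogeneous polynomial.

\begin{lemma}\label{l:tensor}
Let \(X\) be a Fano manifold of Picard number 1 and dimension at least 2 with \(T_X\) big.
There are an ample line bundle \(L\) and a section \(P\in H^0(X,\Sym^aT_X\otimes L^{-1})\), \(a\geq1\), such that:
\begin{enumerate}
\item \(\{P=0\}\subseteq T^*X\) is an irreducible hypersurface, and \(P_x\) is non-zero and squarefree for general \(x\);
\item \(P(\alpha)=0\) for every non-constant map \(g\colon C\to X\) from a smooth connected projective curve and every \(\alpha\in H^0(C,g^*\Omega_X)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\xi\) be the tautological class of \(\tau\colon\PP(T_X)\to X\), and let \(H\) be ample on \(X\).
By bigness, \(|m\xi-\tau^*H|\) has a member for some \(m\).
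Each of its prime components has a class \(a\xi-\tau^*L\) with \(a\geq0\), and these \(L\), counted with multiplicity, add up to \(H\).
As the Picard number is 1, one of them is ample.
Let \(P\) be the equation of that component. Here \(a\geq1\), because \(H^0(L^{-1})=0\).
The component is integral, so its general fibre over \(X\) is reduced, and (1) follows.
In (2), \(P(\alpha)\) is a section of the negative line bundle \(g^*L^{-1}\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since \(Y\) is not a projective space, \(n=\dim Y\geq2\).
Since \(X\) has Picard number 1, \(f\) is finite.
It is enough to derive a contradiction from \(\deg f\geq2\).

Take \(P\) and \(L\) from Lemma \ref{l:tensor}, and use Notation \ref{not-family} for the family on \(Y\).
Let \(Y^\circ\subseteq Y\) be a dense open set over which \(f\) is \'etale and all \(P_x\) are non-zero and squarefree.
Shrink \(\cK\) so that every member meets \(Y^\circ\) and satisfies Lemma \ref{l:cover} for \(f\).
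For each \(t\) we then have a component \(C\) of \(X\times_Y\ell_t\) with
\[
\varphi\colon C\to\ell_t,\qquad d\coloneqq\deg\varphi\geq2,\qquad N_{C/X}\cong\varphi^*N_t.
\]
A section \(\omega\in H^0(N_t^*)\) pulls back to a section \(f^*\omega\) of \(\Omega_X\) along \(X\times_Y\ell_t\).
Lemma \ref{l:tensor} (2), applied to all components of this curve, gives
\begin{equation}\label{eq:vanish}
P_x\bigl(df_x^*\,\omega(u)\bigr)=0\quad\text{whenever } u\in\ell_t \text{ and } f(x)=\mu(u).
\end{equation}

\par\vskip 0.5pc\noindent
\textbf{The case \(p\geq1\).}
By assumption \(D_X\) and \(D_Y\) are hypersurfaces, so Lemma \ref{l:tensor} gives \(D_X=\{P=0\}\).
The map \(f\) induces a finite \'etale map \(\Phi\colon T^*(f^{-1}Y^\circ)\to T^*Y^\circ\) preserving the symplectic forms.
By \eqref{eq:vanish}, the hypersurface \(\Phi^{-1}(D_Y)\) is contained in \(D_X\), so the two agree over \(Y^\circ\).

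Take a general pair \((u,\omega)\), put \(t=\rho(u)\), and pick \(c\in C\) over \(u\).
As \(\Phi\) is finite, \((f^*\omega)(c)\) is a general point of \(D_X\).
By Lemma \ref{l:leaf} on \(Y\), the germ of \(f^*\omega\colon C\to D_X\) at \(c\) is the null leaf through this point.
By the same lemma on \(X\), this leaf lies over a general member of the family on \(X\).
So \(C\) is the normalization of that member, and \(N_{C/X}\) has no summand of degree greater than one.
But \(\varphi^*N_t\) has the summand \(\cO(d)\), a contradiction.

\par\vskip 0.5pc\noindent
\textbf{The case \(p=0\).}
Choose \(t\) by Proposition \ref{prop-branch}, take a general \(\omega\in H^0(N_t^*)\), and put \(\alpha=f^*\omega|_C\).
The derivative of \(P\) along the fibres of \(T^*X\), evaluated at \(\alpha\), is a section
\[
v\in H^0(C,T_X\otimes L^{-1}|_C).
\]
Let \(c\in C\) be a point over \(Y^\circ\), with image \(x\in X\).
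As \(\omega\) varies, \(\alpha(c)\) runs through the hyperplane of \(T_x^*X\) conormal to \(C\), and \(P_x\) vanishes there by \eqref{eq:vanish}.
Hence \(v(c)\) is tangent to \(C\). It is non-zero for general \(\omega\), because \(P_x\) is squarefree.
So \(v\) is a non-zero section of the line bundle \(T_C\otimes L^{-1}|_C\), and
\begin{equation}\label{eq:zeros}
\deg\operatorname{div}(v)=2-2g(C)-L\cdot C\leq1.
\end{equation}

By the choice of \(t\), there are \(u\in\ell_t\) and \(u'\in\cU\setminus\{u\}\) over the same point \(y\in Y\), such that \(\omega(u)\) annihilates the tangent line of the branch at \(u'\).
Since \(\mu\) is \'etale, the fibres of \(\rho\) near \(u\) and near \(u'\) define two foliations near \(y\).
They are distinct, because their leaves through \(y\) are distinct by Notation \ref{not-family} (1).
Let \(\eta,\eta'\) be nowhere vanishing vector fields generating them.
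On \(\ell_t\) near \(u\), the function \(\omega(\eta)\) is identically zero, and \(\omega(\eta')\) vanishes at \(u\).

Now let \(c\) be any point of \(\varphi^{-1}(u)\), with image \(x\in X\); we allow \(f\) to be ramified at \(x\).
Trivialize \(L\) near \(x\), and work over the factorial ring \(R\) of holomorphic germs at \(x\).
Lift \(\eta\) and \(\eta'\) to meromorphic vector fields, and rescale these to vector fields \(\zeta\) and \(\zeta'\), each having coprime coefficients in \(R\).
Then
\[
df(\zeta)=h\,f^*\eta,\qquad df(\zeta')=h'f^*\eta',
\]
where \(h,h'\) are holomorphic because \(\eta,\eta'\) have no zeros.
As linear forms on \(T^*X\), the fields \(\zeta\) and \(\zeta'\) are non-proportional primes of \(R[\xi_1,\dots,\xi_n]\), where the \(\xi_i\) are fibre coordinates.
By \eqref{eq:vanish}, applied to all members of \(\cK\), the polynomial \(P\) vanishes on both hyperplanes \(\{\zeta=0\}\) and \(\{\zeta'=0\}\) over a general point near \(x\).
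Gauss's lemma gives \(P=\zeta\zeta'P_1\) with \(P_1\in R[\xi_1,\dots,\xi_n]\).
On \(C\) near \(c\) we have \(\alpha(\zeta)=h\,\varphi^*(\omega(\eta))=0\), so the Leibniz rule yields
\[
v=\alpha(\zeta')\,P_1(\alpha)\,\zeta=\varphi^*\bigl(\omega(\eta')\bigr)\cdot h'P_1(\alpha)\,\zeta.
\]
Thus \(v\) vanishes at \(c\) to order at least the multiplicity of \(c\) in the divisor \(\varphi^*(u)\).
Summing over \(c\), we get \(\deg\operatorname{div}(v)\geq d\geq2\), which contradicts \eqref{eq:zeros}.

Hence \(f\) is an isomorphism. The assertion on endomorphisms is the case \(Y=X\).
\end{proof}

\begin{remark}
The VMRT of \(\PP^n\), \(n\geq 2\), has empty dual variety, so \(X=\PP^n\) does not satisfy the hypothesis of Theorem \ref{thm-main}.
The conclusion is unchanged if one admits it by convention.
Indeed, \eqref{eq:vanish} then holds for every section \(P\) of the globally generated bundle \(T_{\PP^n}(-1)\). This forces every \(\omega\) to be zero, whereas \(D_Y\) is a hypersurface.
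\end{remark}

\end{document}
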